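\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[A short proof for majority bootstrap percolation]{A Short Proof of the Threshold for Majority Bootstrap Percolation on $G(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In majority bootstrap percolation a vertex of a graph catches an infection, and keeps it, once at least half of its neighbours have it. Holmgren, Ju\v{s}kevi\v{c}ius and Kettle located the number of initially infected vertices needed to infect all of $G(n,p)$ above the connectivity threshold.

We give a short proof of their theorem, which also closes the gap between their two bounds in the third order term. Their lower bound needs an extra hypothesis when $p$ is extremely close to $1$, and we determine exactly which one.
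\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation is a model of infection on a graph, in which a healthy vertex falls ill when enough of its neighbours are ill. It goes back to Chalupa, Leath and Reich \cite{CLR}. When ``enough'' means a fixed number, the basic results are due to Aizenman and Lebowitz \cite{AL} for grids, and to Janson, {\L}uczak, Turova and Vallier \cite{JLTV} for the random graph $G(n,p)$.

In the majority version ``enough'' means at least half. Balogh, Bollob\'as and Morris \cite{BBM} proved that on the $d$-dimensional hypercube the critical density of initially infected vertices is
$$\frac12-\frac12\sqrt{\frac{\log d}{d}}+O\left(\frac{\log\log d}{\sqrt{d\log d}}\right).$$
Collares, Erde, Geisler and Kang \cite{CEGK} found similar behaviour in a wide class of high-dimensional graphs, and Koval and Peres \cite{KP} recently treated tori of arbitrary side length.

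For $G(n,p)$, Stef\'ansson and Vallier \cite{SV} showed that the transition takes place at density $\frac12+o(1)$. Holmgren, Ju\v{s}kevi\v{c}ius and Kettle \cite{HJK} found the second order term and bounded the third. Their proof estimates the probability that a given set stops the process, or is the first to be infected, precisely enough to sum over all such sets. This takes log-concavity arguments and a long series of estimates for pairs of binomial variables.

In this paper we avoid those probabilities altogether. We count the vertices that are within a given margin of being infected at the start, which needs one tail estimate. The evolution of the process then follows deterministically from two crude bounds on edge counts. The only results we quote are the Chernoff and Berry--Esseen inequalities.

\section{Main Results}\label{main}

Here we fix the notation, state the theorem and reduce it to a criterion for percolation. The two halves of the criterion are proved in Sections~\ref{upper} and~\ref{lower}, from two propositions whose proofs are in Section~\ref{ineq}.

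Let $\Gamma(v)$ be the neighbourhood of $v$ in the random graph $G(n,p)$ on $[n]$. Starting from $I_0=[m]$, which by symmetry is as good as a random set of $m$ vertices, put
$$I_{i+1}=I_i\cup\{v:|\Gamma(v)\cap I_i|\geq|\Gamma(v)|/2\},\qquad I=\bigcup_{i\ge0} I_i .$$
The process \emph{percolates} if $I=[n]$, and $\mathcal P_m$ is the probability that it does. We write $e(S)$ for the number of edges inside $S$, and $e(S,T)$ for the number between disjoint sets $S$ and $T$.

Limits are as $n\to\infty$, and $n$ is always assumed to be large. \emph{With high probability} means with probability tending to $1$. Both $f\asymp g$ and $f=\Theta(g)$ mean that $f/g$ lies between two positive constants, and $f\gg g$ means that $f/g\to\infty$. Throughout, $p=p(n)$ satisfies
\begin{equation}\label{hyp}
p(1-p)n\geq(1+\epsilon)\log n
\end{equation}
for some fixed $\epsilon>0$, and
$$q=1-p,\qquad d=\frac{np}{q},\qquad L=\log d,\qquad \sigma=\sqrt{npq},\qquad \mu=p(n-2m-1).$$
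Note that $\sigma\sqrt d=np$ and $\sigma^2\le d\le n^2$. Hence $L\to\infty$ and $L\leq2\log n\leq 2\sigma^2$.

\begin{thm}\label{mainthm}
Assume \eqref{hyp}, let $\lambda$ be a constant, and let
$$m=\frac n2-\frac n2\sqrt{\frac{\log d}{d}}+(\lambda+o(1))\,n\frac{\log\log\log d}{\sqrt{d\log d}}.$$
\begin{enumerate}
\item[(i)] If $\lambda>0$, then $\mathcal P_m\to1$.
\item[(ii)] If $\lambda<0$, then $\mathcal P_m\to0$, provided that
\begin{equation}\label{extra}
(1-p)n\gg\frac{(\log n)^2}{\log\log\log n}.
\end{equation}
\item[(iii)] If \eqref{extra} fails, then $\limsup\mathcal P_m=1$ for all $\lambda<0$ close enough to $0$.
\end{enumerate}
\end{thm}

Theorem 1 of \cite{HJK}, which we quote from the arXiv version, asserts (i) for $\lambda>\frac12$ and asserts (ii) without \eqref{extra}. Condition \eqref{extra} holds for all $p\leq1-(\log n)^2/n$, but by (iii) that assertion is false whenever \eqref{extra} fails. So we obtain the theorem of \cite{HJK} for every sequence $p(n)$ for which it is true. All three parts come from the following criterion, which is valid in the whole range \eqref{hyp}. Define
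$$J(y)=\int_0^y\arsinh x\,dx=y\arsinh y-\sqrt{1+y^2}+1 .$$

\begin{thm}\label{criterion}
Assume \eqref{hyp} and $\mu\asymp\sigma\sqrt L$, and put
$$\rho=\sqrt d\,\exp\left(-\sigma^2J(\mu/\sigma^2)\right).$$
If $\rho\to\infty$, then $\mathcal P_m\to1$. If $\rho\to0$, then $\mathcal P_m\to0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Write $m=\frac n2-\frac n2\sqrt{L/d}+an/\sqrt{dL}$. Whenever $a=O(\sqrt L)$, we have
$$\frac\mu\sigma=\sqrt L-\frac{2a+O(1)}{\sqrt L},\qquad\text{so}\qquad\frac{\mu^2}{2\sigma^2}=\frac L2-2a+O(1).$$
For bounded $y>0$ we have $y-\arsinh y\asymp y^3$, and so $y^2/2-J(y)\asymp y^4$. As $\mu/\sigma^2$ is bounded, this gives
\begin{equation}\label{logrho}
\log\rho=2a+\Theta(L^2/\sigma^2)+O(1).
\end{equation}
In our case $a=(\lambda+o(1))\log\log L$, so (i) follows from Theorem~\ref{criterion}.

Condition \eqref{extra} is equivalent to $L^2/\sigma^2=o(\log\log L)$. Indeed, for $p\leq\frac12$ both hold, since $\sigma^2\geq d/4$, while for $p>\frac12$ we have $L\asymp\log n$ and $\sigma^2\asymp qn$. Thus \eqref{extra} and $\lambda<0$ give $\rho\to0$, proving (ii). If \eqref{extra} fails, then $L^2/\sigma^2\geq c\log\log L$ along a subsequence, for some $c>0$. When $|\lambda|$ is small, $\rho\to\infty$ along this subsequence, proving (iii).
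\end{proof}

\begin{rem}
If $qn\geq(\log n)^2$, then \eqref{logrho} reads $\log\rho=2a+O(1)$. Since $\mathcal P_m$ increases with $m$, the critical window then has width $O(n/\sqrt{d\log d})$.

For an example of (iii), take $q=2\log n/n$ and any $\lambda$. Then $\mu\sim\sigma^2\sim2\log n$ and $\rho=n^{1-2J(1)+o(1)}$, where $1-2J(1)=0.065\ldots$. By Proposition~\ref{count} below, with high probability the first round infects more than $n^{0.06}$ vertices. The second round then infects all the rest, because $n-2m$ and the degrees of the complementary graph are $O(\log n)$. The Gaussian tail bounds in \cite{HJK} assume a deviation of size $o(\sigma^{4/3})$, and so do not apply here.
\end{rem}

We now set up the proof of Theorem~\ref{criterion}, whose hypotheses are in force for the rest of the paper. Define the \emph{deficit} of a vertex $v\notin I_0$, and its counting function, by
$$D_v=|\Gamma(v)\setminus I_0|-|\Gamma(v)\cap I_0|,\qquad N(k)=|\{v\notin I_0:D_v\leq k\}|.$$
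Each $D_v$ has mean $\mu$ and variance at most $\sigma^2$. For $v\notin I_0$ the infection rule says that
\begin{equation}\label{rule}
v\in I_{i+1}\iff v\text{ has at least $D_v/2$ neighbours in }I_i\setminus I_0 .
\end{equation}
We shall count newly infected vertices in units of $t$, where
$$\theta=\arsinh(\mu/\sigma^2),\qquad t=\lceil1/(p\theta)\rceil+8 .$$
Since $\mu/\sigma^2\asymp\sqrt L/\sigma$ is bounded,
\begin{equation}\label{sizes}
\theta\asymp\frac{\sqrt L}{\sigma}=O(1),\qquad 1\leq\theta pt=O(1),\qquad pt\asymp\frac{\sigma}{\sqrt L},\qquad t\asymp\frac{n}{\sqrt{dL}} .
\end{equation}

Section~\ref{ineq} supplies two facts. Proposition~\ref{count} says that $\E N(k)\asymp\rho te^{\theta k}$ and $\Var N(k)\leq2\E N(k)$ for $0\leq k\leq\sigma$. Proposition~\ref{density} says that, with high probability, the edge density between any two disjoint sets of at least $t$ vertices is within a factor $2$ of $p$.

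\begin{rem}
Several ingredients come from earlier work. From \cite{HJK} we take the second moment method for the first round, the comparison of edge counts for the last healthy vertices, and the idea of examining the earliest infections in the lower bound. Vertices that are nearly infected at the start underlie the lower bounds in \cite{BBM} and \cite{KP}. Inequality \eqref{stop} is an analogue of the stopping condition in \cite{JLTV}. Handling later rounds deterministically through the distribution of edges is familiar from majority dynamics, see for instance \cite{CKLT}.
\end{rem}

\section{Upper Bound}\label{upper}

We first check that the process cannot stop with only a few healthy vertices left. After that we show that, when $\rho\to\infty$, it cannot stop any earlier.

\begin{lem}\label{last}
There is a constant $\delta>0$ such that, with high probability, every set $R$ with $1\leq|R|\leq\delta n$ contains a vertex having at least half of its neighbours outside $R$.
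\end{lem}

\begin{proof}
Fix $z>3$ with $(1+\epsilon)(1-3/z)\geq1+\epsilon/2$, and let $\delta=z^{-3}$. If a set $R$ of size $r\leq\delta n$ has no such vertex, then $2e(R)>e(R,[n]\setminus R)$. By Markov's inequality this has probability at most
\begin{align*}
\E z^{2e(R)-e(R,[n]\setminus R)}&=(q+pz^2)^{\binom r2}(q+p/z)^{r(n-r)}\\
&\leq\exp\left(pr\left(z^2r-(1-1/z)(n-r)\right)\right)\\
&\leq e^{-prn(1-3/z)}\leq n^{-(1+\epsilon/2)r}.
\end{align*}
There are at most $n^r$ sets of size $r$, and $\sum_{r\geq1}n^{-\epsilon r/2}\to0$.
\end{proof}

\begin{lem}\label{upperlem}
If $\rho\to\infty$, then the process percolates with high probability.
\end{lem}

\begin{proof}
Let $h=\lceil2\log L\rceil$. By \eqref{sizes} we have $hpt\leq\sigma$ and $\theta pt\geq1$. So Proposition~\ref{count} gives a constant $c>0$ with $\E N(jpt)\geq c\rho e^jt$ for $0\leq j\leq h$. By its variance bound and Chebyshev's inequality, $N(jpt)$ is below half its mean with probability at most $8e^{-j}/(c\rho)$. Summing over $j$, we see that with high probability
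\begin{equation}\label{growth}
N(jpt)\geq2e^jt\qquad\text{for }j=0,1,\ldots,h.
\end{equation}
Also $\Prob(D_v>2\mu)\leq\sigma^2/\mu^2\to0$. Hence, by Markov's inequality, with high probability
\begin{equation}\label{few}
\text{at most $\delta n/2$ vertices have deficit greater than $2\mu$.}
\end{equation}
Fix a graph satisfying \eqref{growth}, \eqref{few} and the conclusions of Lemma~\ref{last} and Proposition~\ref{density}.

Let $\tau=|I\setminus I_0|$ and $R=[n]\setminus I$. Then $\tau\geq N(0)\geq t$. By \eqref{rule}, a vertex of $R$ with deficit at most $p\tau$ has fewer than $p\tau/2$ neighbours in $I\setminus I_0$. By Proposition~\ref{density}, there are fewer than $t$ such vertices. Therefore
\begin{equation}\label{stop}
N(p\tau)<\tau+t\leq2\tau .
\end{equation}
Take $j=\min\{\lfloor\tau/t\rfloor,h\}$. Comparing \eqref{growth} with \eqref{stop} gives $\tau/t>e^j\geq j+1$. This forces $j=h$, and so $\tau>L^2t$. As $\theta\mu\asymp L$, it follows that
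$$p\tau>L^2/\theta\geq2\mu.$$
Thus fewer than $t$ vertices of $R$ have deficit at most $2\mu$, and \eqref{few} yields $|R|\leq t+\delta n/2\leq\delta n$. Every vertex of $R$ has fewer than half of its neighbours outside $R$, so $R$ is empty by Lemma~\ref{last}.
\end{proof}

\section{Lower Bound}\label{lower}

When $\rho\to0$ few vertices have a small deficit, so the infection could only get started inside an unusually dense set.

\begin{lem}\label{lowerlem}
If $\rho\to0$, then $|I\setminus I_0|<2t$ with high probability.
\end{lem}

\begin{proof}
By \eqref{sizes} and Proposition~\ref{count}, $\E N(8pt)=O(\rho t)=o(t)$. So with high probability $N(8pt)\leq t$ and the conclusion of Proposition~\ref{density} holds. Suppose that both hold and that $|I\setminus I_0|\geq2t$.

List $I\setminus I_0$ in order of infection, breaking ties arbitrarily, and let $T$ consist of the first $2t$ vertices. At least $t$ of them have deficit greater than $8pt$. By \eqref{rule}, each of these has more than $4pt$ neighbours earlier in the list. Hence $e(T)>4pt^2$. A random split of $T$ into two sets of size $t$ separates each pair with probability at least $\frac12$, so some split has more than $2pt^2$ edges across it. This contradicts Proposition~\ref{density}.
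\end{proof}

Since $m+2t=(\frac12+o(1))n$, Lemmas~\ref{upperlem} and~\ref{lowerlem} together give Theorem~\ref{criterion}.

\section{Inequalities}\label{ineq}

It remains to prove the two propositions. We use two classical inequalities.
\begin{itemize}
\item \emph{Chernoff} \cite[Corollary 2.3]{JLR}. If $X$ is binomial, then
$$\Prob(|X-\E X|\geq\E X/2)\leq2e^{-\E X/12}.$$
\item \emph{Berry--Esseen} \cite[Section XVI.5]{Feller}. Let $X$ be a sum of independent variables, each always within $1$ of its mean. Then the distribution function of $X$ differs from that of a normal variable with the same mean and variance by at most $C_0/\sqrt{\Var X}$, where $C_0$ is an absolute constant.
\end{itemize}

We find the mean of $N(k)$ by Cram\'er's method of exponential tilting, as in Bahadur and Ranga Rao \cite{BR}. The variance bound is a standard use of Hoeffding's orthogonal decomposition \cite{Hoeffding}. Its exponential counterpart appears in \cite{GLSS}, and is applied to majority bootstrap percolation in \cite{KP}.

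\begin{prop}\label{count}
Uniformly for $0\leq k\leq\sigma$,
$$\E N(k)\asymp\rho te^{\theta k}\qquad\text{and}\qquad\Var N(k)\leq2\E N(k).$$
\end{prop}

\begin{proof}
Fix $v\notin I_0$ and write $D=D_v$. This is a difference of independent binomial variables, and
$$F(s):=\log\E e^{-sD}=m\log(q+pe^s)+(n-m-1)\log(q+pe^{-s}).$$
Since $n-2m-1\asymp n\sqrt{L/d}$, both $m$ and $n-m-1$ are $(1+o(1/L))n/2$. For $0\leq s\leq\theta$ we have $(q+pe^s)(q+pe^{-s})=1+b$, where
$$b=2pq(\cosh s-1)=O(pq\theta^2)=O(L/n)=o(1/L).$$
Hence, uniformly for such $s$,
\begin{align*}
F''(s)&=(1+o(1/L))\,\frac{\sigma^2}{2}\left(\frac{e^s}{(q+pe^s)^2}+\frac{e^{-s}}{(q+pe^{-s})^2}\right)\\
&=(1+o(1/L))\,\sigma^2\,\frac{\cosh s-b}{(1+b)^2}=(1+o(1/L))\,\sigma^2\cosh s .
\end{align*}
Integrate twice, starting from $F(0)=0$ and $F'(0)=-\mu$. As $\sigma^2\sinh\theta=\mu$ and $\sigma^2(\cosh\theta-1)=O(L)$, we get $F''(\theta)\asymp\sigma^2$, $F'(\theta)=o(\mu/L)=o(\sigma)$ and
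\begin{equation}\label{Ftheta}
F(\theta)=-\mu\theta+\sigma^2(\cosh\theta-1)+o(1)=\log(\rho/\sqrt d)+o(1).
\end{equation}

Define a random variable $Y$ by $\Prob(Y=i)=e^{-\theta i-F(\theta)}\Prob(D=i)$. Then
\begin{equation}\label{tilt}
\Prob(D\leq k)=e^{F(\theta)+\theta k}\,W,\qquad\text{where }W=\sum_{i\leq k}e^{-\theta(k-i)}\Prob(Y=i).
\end{equation}
The weight $e^{-\theta D}$ factorises over the possible edges at $v$, so $Y$ is again a difference of independent binomial variables. Its mean is $-F'(\theta)=o(\sigma)$ and its variance is $F''(\theta)\asymp\sigma^2$. By the Berry--Esseen inequality there are constants $c,C>0$ such that $Y$ takes each value with probability at most $C/\sigma$, and lies in each subinterval of $[-\sigma,\sigma]$ of length $x$ with probability at least $(cx-C)/\sigma$. As $\theta$ is bounded, we can fix a constant $K$ with $cK\geq2C\theta$ for all $n$. As $\theta\sigma\to\infty$, the interval $(k-K/\theta,k]$ lies in $[-\sigma,\sigma]$. Therefore
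$$e^{-K}\frac{cK}{2\theta\sigma}\leq W\leq\frac{C}{\sigma(1-e^{-\theta})},$$
and so $W\asymp1/(\theta\sigma)\asymp1/\sqrt L$. Now \eqref{Ftheta}, \eqref{tilt} and \eqref{sizes} give
$$\E N(k)=(n-m)\Prob(D\leq k)\asymp\frac{n\rho e^{\theta k}}{\sqrt{dL}}\asymp\rho te^{\theta k}.$$

For the variance, let $\xi_f$ be the indicator that the pair $f$ is an edge. The products $\chi_A=\prod_{f\in A}\bigl((\xi_f-p)/\sqrt{pq}\bigr)$, over all sets $A$ of pairs, form an orthonormal basis for the functions of $G(n,p)$. Expand the indicator $X_v$ of $\{D_v\leq k\}$ as $\sum_Ac_{v,A}\chi_A$. Then $c_{v,A}=0$ unless every pair in $A$ contains $v$, so each nonempty $A$ occurs for at most two vertices $v$. Consequently
\[
\Var N(k)=\sum_{A\neq\emptyset}\Bigl(\sum_vc_{v,A}\Bigr)^2\leq2\sum_{A\neq\emptyset}\sum_vc_{v,A}^2=2\sum_v\Var X_v\leq2\E N(k).\qedhere
\]
\end{proof}

\begin{prop}\label{density}
With high probability, all disjoint sets $S,T\subset[n]$ with $|S|,|T|\geq t$ satisfy
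$$\tfrac12p|S||T|\leq e(S,T)\leq2p|S||T|.$$
\end{prop}

\begin{proof}
By averaging over subsets, it is enough to consider $|S|=|T|=t$.

Suppose that $q\geq n^{-1/2}$. Then $\sigma^2\geq d/4$ if $p\leq\frac12$, and $\sigma^2\geq\sqrt n/2\geq d^{1/4}/2$ otherwise. By \eqref{sizes} it follows that $pt\gg L$, whereas $\log(en/t)=O(L)$. By Chernoff's inequality, the expected number of pairs $(S,T)$ violating the bounds is at most
$$2(en/t)^{2t}e^{-pt^2/12}=o(1).$$

Suppose instead that $q<n^{-1/2}$. The upper bound is now trivial, and a pair violating the lower bound has more than $t^2/2$ non-edges between its sides. Since $t\geq9$, the expected number of such pairs is at most
\[
n^{2t}2^{t^2}q^{t^2/2}\leq\bigl(2n^{2/9-1/4}\bigr)^{t^2}=o(1).\qedhere
\]
\end{proof}

\end{document}
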